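# K-theory of product systems beyond homotopy, and the skeleton problem for higher-rank graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fletcher, Gillaspy and Sims proved that homotopic product systems over $\mathbb N^k$ have Cuntz–Nica–Pimsner algebras with the same K-theory. We show that this remains true after tensoring the two systems with arbitrary finite-dimensional product systems of equal dimensions, and that such systems need not be homotopic. In particular, every twisted one-vertex $k$-graph algebra is KK-equivalent to a tensor product of Cuntz algebras. We then construct two-vertex 3-graphs whose K-theory depends on the factorisation rules and on the twist. Thus the skeleton always determines the K-theory precisely when $k\le2$ or there is one vertex.

## 1. Introduction

All product systems are over $\mathbb N^k$. All $k$-graphs are row-finite with no sources.

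Call a product system $X$ *regular* if its coefficient algebra $A$ acts on each fibre faithfully, nondegenerately and by compact operators. Write $\mathcal O_X$ for its Cuntz–Nica–Pimsner algebra. A *regular homotopy* is a regular system $X$ over $C([0,1],A)$ on which the left and right actions of $C[0,1]$ agree. It joins its fibres $X^0$ and $X^1$.

A *finite-dimensional system* is a product system $H$ of nonzero finite-dimensional Hilbert spaces. Its *dimension vector* is $(d_1,\dots,d_k)$, where $d_i=\dim H_{e_i}$. For regular $Y$, write $Y\otimes H$ for the regular system with fibres $Y_n\otimes H_n$.

### Previous results

The main theorem of Fletcher, Gillaspy and Sims [FGS, Theorem 3.9] says that for a regular homotopy the evaluations $\mathcal O_X\to\mathcal O_{X^t}$ induce isomorphisms in K-theory. They obtain KK-equivalences when $A$ satisfies the UCT. They deduce that the K-theory of a twisted 2-graph algebra depends only on the skeleton [FGS, Theorem 4.1], extending Evans [Ev]. Hossain and Sundar [HS] have since proved homotopy invariance for reduced Toeplitz-type algebras over more general semigroups.

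For $k\ge3$, independence of the factorisation rules was conjectured, under some constraints, by Barlak, Omland and Stammeier [BOS, §5]. Kumjian, Pask and Sims [KPS2] suggested that twisting perhaps never changes K-theory. The best results I know are these.

* Twists homotopic to the trivial twist do not change K-theory [KPS1, Gi].
* An untwisted one-vertex $k$-graph algebra with $\gcd_i(d_i-1)=1$ has zero K-theory [BOS, FKPS].
* Bruce, Kubota and Takeishi [BKT] handled the particular one-vertex $k$-graphs arising from integral dynamics, settling the conjecture of [BOS] on the algebras $\mathcal Q_S$.

In [FGS], both general questions are reduced to path-connectedness of a space of *unitary cocycles*. For one vertex this is the space $\mathcal Z(d_1,\dots,d_k)$ of families of unitaries $U_{ij}:\mathbb C^{d_j}\otimes\mathbb C^{d_i}\to\mathbb C^{d_i}\otimes\mathbb C^{d_j}$, $i<j$, such that
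$$(U_{ij}\otimes1)(1\otimes U_{il})(U_{jl}\otimes1)=(1\otimes U_{jl})(U_{il}\otimes1)(1\otimes U_{ij})\qquad(i<j<l).\tag{1}$$
Whether this space is connected is left open there.

### New results

**Theorem A.** Let $Y,Y'$ be product systems with coefficient algebra $A$ that are joined by a regular homotopy. Let $H,H'$ be any two finite-dimensional systems with the same dimension vector.

1. There is an isomorphism $K_*(\mathcal O_{Y\otimes H})\cong K_*(\mathcal O_{Y'\otimes H'})$. It preserves $[1]$ if $A$ is unital.
2. If $A$ is separable, the isomorphism is induced by an E-equivalence. If in addition $A$ is nuclear or the homotopy is constant, it is induced by a KK-equivalence. No UCT is assumed.

Taking $H$ and $H'$ trivial recovers the isomorphism of [FGS]. The main new point is that $H$ and $H'$ need not be homotopic. Taking $Y$ and $Y'$ trivial settles the one-vertex problem in every rank. We put $\mathcal O_1=C(\mathbb T)$.

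**Corollary.** Let $\Lambda$ be a one-vertex $k$-graph with $d_i$ edges of colour $i$, and let $c$ be a $\mathbb T$-valued 2-cocycle on $\Lambda$. There is a KK-equivalence, preserving $[1]$, between $C^*(\Lambda,c)$ and $\mathcal O_{d_1}\otimes\dots\otimes\mathcal O_{d_k}$. In particular, if $k\ge2$ and $g=\gcd_i(d_i-1)\neq0$, then
$$K_0(C^*(\Lambda,c))\cong K_1(C^*(\Lambda,c))\cong(\mathbb Z/g)^{2^{k-2}}.$$
If $C^*(\Lambda,c)$ is simple and purely infinite and all $d_i\ge2$, the two algebras are isomorphic.

The next theorem answers the connectedness question of [FGS] negatively, so the route proposed there cannot give the Corollary.

**Theorem B.** For every prime power $q\ge5$, the space $\mathcal Z(q,q,q)$ is disconnected. There are two one-vertex 3-graphs with $q$ edges of each colour whose product systems are not joined by any regular homotopy.

With two vertices, both independence statements fail.

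**Theorem C.** There are 3-graphs $\Gamma,\Gamma'$ with the same skeleton, given by the adjacency matrices
$$\begin{pmatrix}3&2\\2&3\end{pmatrix},\qquad\begin{pmatrix}7&6\\6&7\end{pmatrix},\qquad\begin{pmatrix}3&0\\0&3\end{pmatrix},$$
and a $\{\pm1\}$-valued 2-cocycle $c$ on $\Gamma$, such that:

1. $K_0(C^*(\Gamma))\cong K_1(C^*(\Gamma))\cong(\mathbb Z/2)^4$;
2. both $K_0(C^*(\Gamma'))$ and $K_0(C^*(\Gamma,c))$ contain an element of order 4;
3. $C^*(\Gamma)$ and $C^*(\Gamma')$ are unital UCT Kirchberg algebras.

Consequently, for $k,v\ge1$, the skeleton determines the K-theory of all $k$-graph algebras with $v$ vertices if and only if $k\le2$ or $v=1$. The same dichotomy holds for independence of the twist.

## 2. Dilation and homotopy

This section adapts standard crossed-product methods; compare [KP, Ev, AM]. Put $G=\mathbb Z^k$.

Let $X$ be regular, with left actions $\phi_n$. Then $\mathcal O_X$ is universal for representations $j$ satisfying $j^{(n)}(\phi_n(a))=j(a)$, and $j$ is injective on $A$ [SY, Theorem 4.1, Corollary 5.2]. A gauge-equivariant homomorphism out of $\mathcal O_X$ that is injective on $A$ is injective [CLSV, Corollary 4.12].

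We suppress $j$ and write $X_pX_q^*$ for a closed linear span. Covariance gives
$$X_pX_q^*\subseteq X_{p+r}X_{q+r}^*\qquad(p,q,r\in\mathbb N^k).\tag{2}$$
The spectral subspace $\mathcal O_X(g)$ of the gauge action is the closure of the directed union of the $X_pX_q^*$ with $p-q=g$.

Let $\theta_{m,n}$ be the matrix units of $\mathbb K=\mathcal K(\ell^2G)$. The crossed product by the gauge action is
$$B_X=\overline{\sum_{m,n\in G}\mathcal O_X(n-m)\otimes\theta_{m,n}}\subseteq\mathcal O_X\otimes\mathbb K,$$
with dual action $\sigma_g(x\otimes\theta_{m,n})=x\otimes\theta_{m+g,n+g}$. By Takai duality, the inclusion extends to an isomorphism
$$B_X\rtimes G\cong\mathcal O_X\otimes\mathbb K.\tag{3}$$

For $n\in G$ put
$$B_X^n=\overline{\sum_{p,q\in\mathbb N^k}X_pX_q^*\otimes\theta_{n-p,n-q}}.$$
This is a C*-subalgebra, since $X_q^*X_q\subseteq A$. Its corner $A\otimes\theta_{n,n}$ is full, since
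$$xy^*\otimes\theta_{n-p,n-q}=(x\otimes\theta_{n-p,n})(y\otimes\theta_{n-q,n})^*.$$
By (2), the $B_X^n$ increase with $n$, and their union is dense in $B_X$. In particular $\mathcal O_X$ is nuclear when $A$ is. If $A$ is separable, each $\mathcal K(X_n)$ is $\sigma$-unital, so each $X_n$ is countably generated and $\mathcal O_X$ is separable.

**Lemma 2.1.** Let $H$ have dimension vector $(d_i)$, and put $N=\prod d_i$. Then $B_H$ is an inductive limit of copies of $\mathbb K$. We have $K_0(B_H)=\mathbb Z[1/N]$ with $[1\otimes\theta_{0,0}]=1$, and $\sigma_{e_i}$ acts as multiplication by $d_i^{-1}$.

*Proof.* Each $B_H^n$ is a copy of $\mathbb K$ with minimal projection $1\otimes\theta_{n,n}$. As $h$ runs through an orthonormal basis of $H_{e_i}$, the partial isometries $h\otimes\theta_{n,n+e_i}$ split $1\otimes\theta_{n,n}$ into $d_i$ projections equivalent to $1\otimes\theta_{n+e_i,n+e_i}$. Now use continuity of $K_0$. ∎

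**Lemma 2.2.** For regular $Y$, the $G$-algebra $B_{Y\otimes H}$ is the corner of $B_Y\otimes B_H$ cut out by a full invariant multiplier projection. Here $G$ acts diagonally on the tensor product.

*Proof.* The obvious representation of $Y\otimes H$ in $\mathcal O_Y\otimes\mathcal O_H$ is covariant and injective on $A$. It is equivariant for the gauge action on the first factor. So it embeds $\mathcal O_{Y\otimes H}$. By (2), it maps $\mathcal O_{Y\otimes H}(g)$ onto the closed span of $\mathcal O_Y(g)\otimes\mathcal O_H(g)$. Hence $B_{Y\otimes H}$ is the corner of the invariant projection
$$P=\sum_m(1\otimes\theta_{m,m})\otimes(1\otimes\theta_{m,m}).$$
Since $B_H$ is simple, the ideal generated by this corner contains $(A\otimes\theta_{m,m})\otimes B_H$ for every $m$. These subalgebras generate $B_Y\otimes B_H$ as an ideal. ∎

Let $X$ be a regular homotopy. By [FGS, Lemma 3.1, Proposition 3.6], each $X^t$ is regular and evaluation induces a homomorphism $\mathrm{ev}_t:\mathcal O_X\to\mathcal O_{X^t}$.

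**Proposition 2.3.** The map $\mathrm{ev}_t$ induces an isomorphism in K-theory. It is an E-equivalence if $A$ is separable, and a KK-equivalence if $A$ is also nuclear.

*Proof.* The first statement is [FGS, Theorem 3.9]. Let $A$ be separable. The map $\mathrm{ev}_t\otimes\mathrm{id}$ sends $B_X^n$ to $B_{X^t}^n$. On the full corners it is the homotopy equivalence $C([0,1],A)\to A$. So it is an E-equivalence for each $n$.

Fix a separable $C$. The functor $E_*(-,C)$ has a natural Milnor $\varprojlim^1$ sequence for every inductive sequence of separable algebras [GHT, Chapter 7]. Hence $B_X\to B_{X^t}$ induces an isomorphism on $E_*(-,C)$.

This functor also has natural Pimsner–Voiculescu sequences, obtained from the mapping torus extension and the Connes–Thom KK-equivalence. Applying the five lemma $k$ times and using (3), we see that $\mathrm{ev}_t$ induces an isomorphism on $E_*(-,C)$. Since $C$ is arbitrary, $\mathrm{ev}_t$ is an E-equivalence. Finally, E-theory and KK-theory agree on separable nuclear algebras [Bl, §25.6]. ∎

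## 3. Proof of Theorem A

The $G$-algebras in Lemma 3.1 and Proposition 3.2 are separable. Write $\iota_B:B\to B\rtimes G$ for the inclusion. We use three standard facts about $G=\mathbb Z^k$.

* **(K1)** A $KK^G$-class that is invertible in $KK$ is invertible in $KK^G$. This is [MN, Theorem 8.5] for a torsion-free amenable group.
* **(K2)** The Dirac operator gives an invertible class in $KK^G_k(C_0(\mathbb R^k),\mathbb C)$, where $G$ acts by translation [Ka].
* **(K3)** Descent $j_G$ is a functor, and $j_G(x)\circ\iota_B=\iota_{B'}\circ x$ in $KK$ for $x\in KK^G_*(B,B')$ [Ka].

**Lemma 3.1.** If $(\iota_B)_*:K_*(B)\to K_*(B\rtimes G)$ is injective, then the forgetful map $KK^G(\mathbb C,B)\to K_0(B)$ is surjective.

*Proof.* Let $\beta$ be the action, and form the mapping torus
$$I=\{f\in C_b(\mathbb R^k,B):f(x+g)=\beta_g(f(x))\text{ for all }g\in G\}.$$
It is the section algebra of a locally trivial bundle over $T=\mathbb R^k/\mathbb Z^k$. For locally closed $Z\subseteq T$, let $I(Z)$ be the algebra of sections over $Z$ that vanish at infinity.

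Give $T$ its product cell structure. It has one open cell $c_S\cong(0,1)^S$ for each $S\subseteq\{1,\dots,k\}$. The closure of $c_S$ is the coordinate subtorus $T_S$.

*Step 1: the map $K_*(I(c_S))\to K_*(I(T_S))$ is injective.*

The algebra $I(T_S)$ is the mapping torus of the restricted action of $\mathbb Z^S$. That action satisfies the hypothesis, since $\iota_B$ factors through $B\rtimes\mathbb Z^S$. So we may assume $S=\{1,\dots,k\}$.

Let $C=C_0(\mathbb R^k,B)$ with the diagonal action. By (K2) and (K3), $(\iota_C)_*$ is identified with $(\iota_B)_*$ up to a degree shift, so it is injective. The inclusion of $C_0((0,1)^k,B)$ in $C$ is a homotopy equivalence.

The standard Morita equivalence between $C\rtimes G$ and $I$ is the completion of $C_c(\mathbb R^k,B)$ for the $I$-valued inner product $\sum_g g\cdot(f_1^*f_2)$. The submodule generated by the left action of $C_0((0,1)^k,B)$ is isomorphic to the ideal $I(c_S)$, with the left action given by multiplication. Thus the injective composite
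$$K_*(C_0((0,1)^k,B))\cong K_*(C)\longrightarrow K_*(C\rtimes G)\cong K_*(I)$$
is the map induced by $I(c_S)\subseteq I$.

*Step 2: the map $(\mathrm{ev}_0)_*:K_0(I)\to K_0(B)$ is surjective.*

By Step 1, the boundary maps of
$$0\to I(c_S)\to I(T_S)\to I(T_S\setminus c_S)\to0$$
vanish. Suppose that $Z$ and $Z'=Z\sqcup c_S$ are subcomplexes of $T$. Restriction to $T_S$ maps the extension
$$0\to I(c_S)\to I(Z')\to I(Z)\to0$$
to the previous one, and is the identity on the ideal. By naturality, the boundary maps of this extension vanish too. So $K_0(I(Z'))\to K_0(I(Z))$ is onto. Starting from $\{0\}$ and attaching one cell at a time proves the claim.

*Step 3: lifting to $KK^G$.*

Give $I$ the trivial action. Multiplication
$$C_0(\mathbb R^k)\otimes I\to C_0(\mathbb R^k)\otimes B,\qquad\varphi\otimes f\mapsto\varphi f,$$
is an equivariant homomorphism. Conjugating it by the Dirac class gives $\mu\in KK^G(I,B)$. Nonequivariantly, multiplication is homotopic to $\mathrm{id}\otimes\mathrm{ev}_0$ through the maps $\varphi\otimes f\mapsto(x\mapsto\varphi(x)f(tx))$, $0\le t\le1$. So $\mu$ forgets to $[\mathrm{ev}_0]$.

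Regard $y\in K_0(I)$ as an element of $KK^G(\mathbb C,I)$ using trivial actions. Then $\mu\circ y$ lifts $(\mathrm{ev}_0)_*y$. Step 2 finishes the proof. ∎

The next argument tensors with an inverse action. This device is suggested by the group structure on bundles in Dadarlat–Pennig theory [DP], though we use no result from that theory.

**Proposition 3.2.** If $H$ and $H'$ have the same dimension vector, there is an invertible $\kappa\in KK^G(B_H,B_{H'})$ inducing the identity on $K_0=\mathbb Z[1/N]$.

*Proof.* Let $B^-$ be $B_H$ with the action $g\mapsto\sigma_{-g}$. Let $D$ be either $B_H\otimes B^-$ or $B^-\otimes B_{H'}$. By Lemma 2.1, $D$ is an inductive limit of copies of $\mathbb K$, with
$$K_0(D)=\mathbb Z[1/N]\otimes\mathbb Z[1/N]=\mathbb Z[1/N],\qquad K_1(D)=0,$$
and $G$ acts trivially on $K_0(D)$.

Such an algebra has a nonzero densely defined lower semicontinuous trace $\tau$, unique up to a scalar, and $\tau_*:K_0(D)\to\mathbb R$ is injective. Since $G$ acts trivially on $K_0(D)$, it preserves $\tau$. Composing with the canonical conditional expectation extends $\tau$ to a densely defined lower semicontinuous trace on $D\rtimes G$. So $\tau_*$ factors through $(\iota_D)_*$, which is therefore injective.

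Lemma 3.1 now gives
$$\xi\in KK^G(\mathbb C,B_H\otimes B^-),\qquad\xi'\in KK^G(\mathbb C,B^-\otimes B_{H'}),$$
both lifting $1\in\mathbb Z[1/N]$. Consider
$$B_H\xrightarrow{\ 1\otimes\xi'\ }B_H\otimes B^-\otimes B_{H'}\xleftarrow{\ \xi\otimes1\ }B_{H'}.$$
Both arrows induce the identity of $\mathbb Z[1/N]$ on $K_0$. All three algebras are AF, so both arrows are KK-equivalences by the UCT. By (K1) they are $KK^G$-equivalences. Put $\kappa=(\xi\otimes1)^{-1}\circ(1\otimes\xi')$. ∎

*Proof of Theorem A.* For every separable $G$-algebra $C$, the class $j_G(1_C\otimes\kappa)$ is a KK-equivalence
$$(C\otimes B_H)\rtimes G\longrightarrow(C\otimes B_{H'})\rtimes G,$$
natural in $C$. An arbitrary $G$-algebra is the directed union of its separable invariant subalgebras. By continuity, we obtain an isomorphism in K-theory for every $C$.

Take $C=B_Y$. Lemma 2.2 and (3) give
$$K_*(\mathcal O_{Y\otimes H})\cong K_*(\mathcal O_{Y\otimes H'}),$$
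induced by a KK-equivalence when $A$ is separable. If $A$ is unital, $[1]$ corresponds on each side to the image of $[1\otimes\theta_{0,0}]\otimes[1\otimes\theta_{0,0}]$. It is preserved by (K3).

If $X$ joins $Y$ to $Y'$, then $X\otimes H'$ is a regular homotopy joining $Y\otimes H'$ to $Y'\otimes H'$. Apply Proposition 2.3, noting that the evaluations are unital when $A$ is. For a constant homotopy this last step is unnecessary. ∎

*Proof of the Corollary.* Let $H_n=\ell^2(\Lambda^n)$ with $\delta_\lambda\delta_\mu=c(\lambda,\mu)\delta_{\lambda\mu}$. Then $\mathcal O_H$ and $C^*(\Lambda,c)$ have the same generators and relations. Let $H'$ come from the Cartesian product of the one-vertex graphs with $d_i$ edges, so that $\mathcal O_{H'}=\bigotimes\mathcal O_{d_i}$. Apply Theorem A with $A=\mathbb C$ and $Y=Y'$ trivial. The groups follow by induction from the split Künneth sequence [Bl, §23.1]. The last assertion follows from the Kirchberg–Phillips theorem. ∎

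## 4. Proof of Theorem B

The compact connected group $L=\mathbb T^3\times SU(q)^3$ has dimension $3q^2$. It acts on $\mathcal Z=\mathcal Z(q,q,q)$ by
$$U_{ij}\mapsto z_{ij}(u_i\otimes u_j)U_{ij}(u_j\otimes u_i)^*.$$
We find an orbit that is open in $\mathcal Z$, following Weil's method of infinitesimal rigidity [We].

### The 3-graph

Let $F=\mathbb F_q$. Since $q+1\ge6$, there are pairwise non-proportional nonzero linear forms $a_1,a_2,a_3,b_1,b_2,b_3\in F[s,t]$. For $m\in\mathbb N^3$, put $a^m=\prod a_i^{m_i}$ and $b^m=\prod b_i^{m_i}$. Let $V_m$ be the space of homogeneous forms of degree $|m|-1$, with $V_0=0$. Thus $\dim V_m=|m|=m_1+m_2+m_3$.

On $\Lambda=\bigsqcup_mV_m$ define
$$f*g=fb^n+a^mg\in V_{m+n}\qquad(f\in V_m,\ g\in V_n).$$
This is associative, being multiplication of the matrices $\left(\begin{smallmatrix}a^m&f\\0&b^m\end{smallmatrix}\right)$. If $f*g=0$, then $a^m$ divides $f$, which forces $f=g=0$. So the linear map $V_m\oplus V_n\to V_{m+n}$ is bijective. Hence $\Lambda$ is a one-vertex 3-graph with $q$ edges of each colour. Let $U^\Lambda\in\mathcal Z$ be given by its factorisation rules.

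For $S\subseteq\{1,2,3\}$, write $V_S,a_S,b_S$ for $V_m,a^m,b^m$, where $m$ is the indicator function of $S$. Put $H_S=\ell^2(V_S)$. For $l\notin S$, multiplication identifies $H_{S\cup l}$ with both $H_S\otimes H_l$ and $H_l\otimes H_S$. This gives embeddings
$$\pi_l^0(x)=x\otimes1,\qquad\pi_l^1(x)=1\otimes x$$
of $\mathcal B(H_S)$ in $\mathcal B(H_{S\cup l})$. Associativity gives $\pi_l^\epsilon\pi_j^\delta=\pi_j^\delta\pi_l^\epsilon$.

Under these identifications, each $U_{ij}$ is a unitary on $H_{ij}$, and $U^\Lambda=(1,1,1)$. Equation (1) reads
$$\pi_3^0(U_{12})\pi_2^1(U_{13})\pi_1^0(U_{23})=\pi_1^1(U_{23})\pi_2^0(U_{13})\pi_3^1(U_{12}).$$
From now on $\{i,j,l\}=\{1,2,3\}$. The linearisation at $U^\Lambda$ is
$$\sum_{l=1}^3(-1)^l(\pi_l^0-\pi_l^1)(x^l)=0,\qquad x^l\in\mathcal B(H_{ij}).\tag{4}$$

### Solving the linearised equation

Fix a nontrivial additive character $\psi$ of $F$, and put $W_S=V_S\oplus V_S^*$. The Weyl operators
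$$T_{(v,\xi)}\delta_u=\psi(\xi(u))\,\delta_{u+v},\qquad(v,\xi)\in W_S,$$
form a basis of $\mathcal B(H_S)$. All but $T_0=1$ are traceless.

We have $\pi_l^\epsilon(T_w)=T_{\pi_l^\epsilon w}$ for the following injective linear maps $W_S\to W_{S\cup l}$:

* $\pi_l^0(v,\xi)=(b_lv,\eta_0)$, where $\eta_0(b_lu)=\xi(u)$ and $\eta_0(a_S)=0$;
* $\pi_l^1(v,\xi)=(a_lv,\eta_1)$, where $\eta_1(a_lu)=\xi(u)$ and $\eta_1(b_S)=0$.

Their images are $b_lV_S\oplus a_S^\perp$ and $a_lV_S\oplus b_S^\perp$ respectively.

Call the four subspaces $\pi_j^\epsilon W_i$ and $\pi_i^\epsilon W_j$ the *edges* of $W_{ij}$. Call the six subspaces $\Phi_l^\epsilon=\pi_l^\epsilon W_{ij}$ the *faces* of $W_{123}$.

**Lemma 4.1.**

(a) Distinct edges of $W_{ij}$ meet in $0$.

(b) Any three distinct faces meet in $0$, and $\Phi_l^\epsilon\cap\Phi_j^\delta=\pi_l^\epsilon\pi_j^\delta W_i$.

(c) If $w\in W_{ij}$ satisfies $\pi_l^0w\in\Phi_l^1$ and $\pi_l^1w\in\Phi_l^0$, then $w=0$.

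*Proof.* (a) The edges are
$$Fb_j\oplus a_i^\perp,\quad Fa_j\oplus b_i^\perp,\quad Fb_i\oplus a_j^\perp,\quad Fa_i\oplus b_j^\perp.$$
In each summand these are four distinct lines.

(b) No nonzero quadratic form has three pairwise non-proportional linear factors. This handles the first summand.

For the second summand, we check that any three of the six forms $a_ia_j$, $b_ib_j$ span $V_{123}$. Two of the three use the same letter, say $a_1a_2$ and $a_1a_3$. These span the multiples of $a_1$, and none of the other four forms is such a multiple.

Two distinct faces meet in a line in each summand. So $\Phi_l^\epsilon\cap\Phi_j^\delta$ is two-dimensional. It contains the two-dimensional space $\pi_l^\epsilon\pi_j^\delta W_i$, and hence equals it.

(c) Write $w=(v,\xi)$. The linear form $v$ is divisible by both $a_l$ and $b_l$, so $v=0$.

Suppose $\xi\ne0$. Both $\eta_0$ and $\eta_1$ then have kernel $\operatorname{span}\{a_ia_j,b_ib_j\}$, so $\eta_1=\rho\eta_0$ for some $\rho\in F$. Since $\eta_0(b_lu)=\xi(u)=\rho\,\eta_0(a_lu)$, this kernel contains the plane $(b_l-\rho a_l)V_{ij}$, and hence equals it. So $a_ia_j$ and $b_ib_j$ have a common linear factor, a contradiction. ∎

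**Lemma 4.2.** The solution space of (4) has complex dimension at most $3q^2$.

*Proof.* Write $x^l=\sum_wc^l(w)T_w$. Suppose that $c^l(w)\ne0$ and that $w$ lies in no edge. By (b), $\pi_l^\epsilon w$ lies in no face with index different from $l$. Its term in (4) must cancel, so $\pi_l^\epsilon w\in\Phi_l^{1-\epsilon}$. This holds for both values of $\epsilon$, contradicting (c). So each $c^l$ is supported on the edges.

Now let $0\ne w\in W_i$. By (b), $\pi_l^\epsilon\pi_j^\delta w$ lies in exactly two faces. Its coefficient in (4) gives
$$c^l(\pi_j^\delta w)=\pm c^j(\pi_l^\epsilon w)\qquad(\epsilon,\delta\in\{0,1\}),$$
with signs independent of the solution. Thus any one of these four coefficients determines the others.

A solution is therefore determined by the three numbers $c^l(0)$ and one number for each pair $(i,w)$ with $0\ne w\in W_i$. This makes $3+3(q^2-1)=3q^2$ numbers. ∎

*Proof of Theorem B.* The derivative of the orbit map $L\to L\cdot U^\Lambda$ has components
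$$\zeta_{ij}1+(\pi_j^0-\pi_j^1)(y_i)+(\pi_i^1-\pi_i^0)(y_j)\qquad(i<j),$$
where the $\zeta_{ij}$ are imaginary scalars and the $y_i$ are traceless and skew-adjoint. It is injective by Lemma 4.1(a). So the orbit $O$ is a compact connected submanifold, of dimension $3q^2$, of the product of the three unitary groups.

Let $\Psi$ be the difference of the two sides of (1), so that $\mathcal Z=\Psi^{-1}(0)$. The kernel of $d\Psi$ at $U^\Lambda$ consists of the skew-adjoint solutions of (4). By Lemma 4.2, it has real dimension at most $3q^2$.

Compose $\Psi$ with a real-linear projection onto the image of this derivative. The result is a submersion near $U^\Lambda$. Its zero set is locally a manifold of dimension at most $3q^2$ that contains $\mathcal Z$, and hence $O$. The three sets therefore coincide near $U^\Lambda$. By homogeneity $O$ is open in $\mathcal Z$. It is also compact and connected, so it is a connected component.

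The Cartesian product of three one-vertex graphs with $q$ edges gives the cocycle of tensor flips. This cocycle is fixed by $SU(q)^3$, so it is not in $O$. Hence $\mathcal Z$ is disconnected.

Finally, suppose a regular homotopy joined the product systems of these two 3-graphs. Its fibres have compact identity operator, so they are finitely generated projective over $C[0,1]$, and hence free. Choosing orthonormal bases turns the multiplication maps into a continuous path in $\mathcal Z$. The path starts in $O$ and ends in the orbit of the flips, which is impossible. ∎

## 5. Proof of Theorem C

We first find involutions of 2-graph algebras that fix the vertex projections but act nontrivially on $K_0$.

Let $Q=\mathbb Z/2$, with representation ring $R=\mathbb Z[\chi]/(\chi^2-1)$. In $M_2(R)$ put
$$J=\begin{pmatrix}1&1\\1&1\end{pmatrix},\qquad a=(1+\chi)J,\qquad b=\begin{pmatrix}1-\chi&0\\0&0\end{pmatrix}.$$
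Since $ab=ba=0$, the symmetric matrices
$$M_1=1+a=\begin{pmatrix}2+\chi&1+\chi\\1+\chi&2+\chi\end{pmatrix},\qquad M_2=1+3a+b=\begin{pmatrix}5+2\chi&3+3\chi\\3+3\chi&4+3\chi\end{pmatrix}$$
commute.

A *realisation* is a two-vertex 2-graph $\Sigma$ with an involution $\alpha$ of $C^*(\Sigma)$ such that:

* $\alpha$ fixes the vertex projections $p_v$;
* $\alpha$ preserves each space $\operatorname{span}\{s_e:e\in v\Sigma^{e_i}w\}$, and the resulting representation of $Q$ has class $M_i(v,w)$.

The adjacency matrices of $\Sigma$ are then $1+2J$ and $1+6J$.

We construct two realisations. Recall that for graphs $E_1,E_2$ on a common vertex set, any bijections $vE_1E_2w\to vE_2E_1w$ define a 2-graph [KP, §6].

**By signs.** If $M_i(v,w)=r+s\chi$, take $r+s$ edges of colour $i$ from $w$ to $v$. Label $r$ of them $+1$ and $s$ of them $-1$. Since $M_1M_2=M_2M_1$, the bijections can be chosen to preserve the product of the labels. We obtain a 2-graph $\Sigma_1$ with a functor $\varepsilon:\Sigma_1\to\{\pm1\}$. Put $\alpha_1(s_\lambda)=\varepsilon(\lambda)s_\lambda$.

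**By permutations.** Every entry $r+s\chi$ has $r\ge s$. It is therefore the permutation representation of the $Q$-set with $s$ free orbits and $r-s$ fixed points. Use these $Q$-sets as edge sets. A finite $Q$-set is determined by its permutation representation, so the bijections can be chosen equivariant. We obtain a 2-graph $\Sigma_2$ with an involution $\gamma$ fixing both vertices. Put $\alpha_2(s_\lambda)=s_{\gamma(\lambda)}$.

Let $(\Sigma,\alpha)$ be any realisation and write $\mathcal A=C^*(\Sigma)$. Evans' formula [Ev, Proposition 3.16] identifies $K_0(\mathcal A)$ and $K_1(\mathcal A)$ with the even and odd homology of the Koszul complex of $(2J,6J)$ on $\mathbb Z^2$. This complex is isomorphic to that of $(2J,0)$. Hence
$$K_0(\mathcal A)\cong K_1(\mathcal A)\cong\ker(2J)\oplus\operatorname{coker}(2J)\cong\mathbb Z^2\oplus\mathbb Z/2.\tag{5}$$

**Lemma 5.1.** Let $\chi$ act on $K_*(\mathcal A\rtimes Q)$ by the dual automorphism $\hat\alpha$. Then $K_0(\mathcal A\rtimes Q)$ is a torsion-free abelian group, and $K_1(\mathcal A\rtimes Q)\cong R^2$ as an $R$-module.

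*Proof.* Let $B=\overline{\bigcup B^n}$ be the dilation from §2 of the product system of $\Sigma$. The involution $\alpha\otimes\mathrm{id}$ preserves each $B^n$ and commutes with $\sigma$.

The algebra $B^n\rtimes Q$ has a full corner $\mathbb C^2\otimes C^*(Q)$. So its $K_1$-group vanishes and its $K_0$-group is $R^2$. Explicitly, let $f_\pm\in C^*(Q)$ be the projections of the trivial and sign characters. Then $(p_v\otimes\theta_{n,n})f_+$ and $(p_v\otimes\theta_{n,n})f_-$ represent $\delta_v$ and $\chi\delta_v$, where $\delta_1,\delta_2$ is the standard basis of $R^2$.

Fix $v$ and $i$. Choose orthonormal bases of $\alpha$-eigenvectors in the spaces $\operatorname{span}\{s_e:e\in v\Sigma^{e_i}w\}$. For each basis vector $x$ put $z=x\otimes\theta_{n,n+e_i}$. Then
$$\sum zz^*=p_v\otimes\theta_{n,n},\qquad z^*z=p_w\otimes\theta_{n+e_i,n+e_i},\qquad f_+z=zf_\pm,$$
where the sign is the eigenvalue of $x$. So the inclusion $B^n\rtimes Q\subseteq B^{n+e_i}\rtimes Q$ induces $M_i$ on $R^2$. Consequently
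$$K_0(B\rtimes Q)=\varinjlim(R^2;M_1,M_2),\qquad K_1(B\rtimes Q)=0,$$
and $\sigma_{-e_i}$ acts as $M_i$.

By (3), $(B\rtimes Q)\rtimes\mathbb Z^2\cong(\mathcal A\rtimes Q)\otimes\mathbb K$, compatibly with $\hat\alpha$. Apply the Pimsner–Voiculescu sequence twice. The resulting iterated kernels and cokernels of $M_1-1$ and $M_2-1$ commute with direct limits, and the connecting maps $M_1,M_2$ induce the identity on them. So they can be computed on $R^2$.

On $\ker a$ and $\operatorname{coker}a$, the map $M_2-1$ acts as $b$. By naturality we obtain exact sequences of $R$-modules
$$0\to\operatorname{coker}(b|\operatorname{coker}a)\to K_0(\mathcal A\rtimes Q)\to\ker(b|\ker a)\to0,$$
$$0\to\operatorname{coker}(b|\ker a)\to K_1(\mathcal A\rtimes Q)\to\ker(b|\operatorname{coker}a)\to0.$$

Put $f=\delta_1+\delta_2$ and $h=\delta_1-\delta_2$. Then
$$\operatorname{im}a=R(1+\chi)f,\qquad\operatorname{im}b=R(1-\chi)\delta_1,\qquad\ker a=Rh\oplus R(1-\chi)\delta_1.$$
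The four end terms are as follows.

* Since $f,\delta_1$ is a basis, $\operatorname{coker}(b|\operatorname{coker}a)\cong R/(1+\chi)\oplus R/(1-\chi)\cong\mathbb Z^2$.
* The group $\ker(b|\ker a)$ lies in $R^2$, so it is torsion-free.
* Since $bh=(1-\chi)\delta_1$, we have $\operatorname{coker}(b|\ker a)\cong Rh\cong R$.
* We have $\operatorname{coker}a=R\delta_2\oplus\mathbb Zf$. Here $b\delta_2=0$, while $bf=(1-\chi)(f-\delta_2)$ has infinite order. So $\ker(b|\operatorname{coker}a)=R\delta_2\cong R$.

The first two items prove the claim about $K_0$. The last two prove the claim about $K_1$, since an extension of free modules splits. ∎

**Lemma 5.2.** Let $u$ be the unique nonzero torsion element of $K_0(\mathcal A)$. Then $u=\alpha_*z-z$ for some $z\in K_0(\mathcal A)$.

*Proof.* Since $\alpha^2=\mathrm{id}$, the algebra $\mathcal A\rtimes_\alpha\mathbb Z$ is the mapping torus of $\hat\alpha$ on $\mathcal A\rtimes Q$ [Bl, §§10.3–10.4]. This gives an exact sequence
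$$0\to K_1(\mathcal A\rtimes Q)/(1-\chi)\to K_0(\mathcal A\rtimes_\alpha\mathbb Z)\to K_0(\mathcal A\rtimes Q).$$
By Lemma 5.1, the first group is $\mathbb Z^2$ and the last is torsion-free. So $K_0(\mathcal A\rtimes_\alpha\mathbb Z)$ is torsion-free, and $u$ maps to zero in it. The Pimsner–Voiculescu sequence now gives $z$. ∎

Let $\mathcal E_\alpha$ be the universal unital C*-algebra generated by a unital representation of $\mathcal A$ and isometries $t_1,t_2,t_3$ such that
$$\sum_rt_rt_r^*=1,\qquad t_rx=\alpha(x)t_r\quad(x\in\mathcal A).$$

**Lemma 5.3.** The group $K_0(\mathcal E_\alpha)$ contains an element of order 4.

*Proof.* The algebra $\mathcal E_\alpha$ is the Cuntz–Pimsner algebra of the Hilbert module $\mathcal A^3$ with left action $\operatorname{diag}(\alpha,\alpha,\alpha)$. Pimsner's exact sequence [Pi, Theorem 4.9] embeds $K_0(\mathcal A)/(1-3\alpha_*)K_0(\mathcal A)$ in $K_0(\mathcal E_\alpha)$.

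Take $u,z$ from Lemma 5.2. Then $(1-3\alpha_*)z=u-2z$, so $2z=u$ in this quotient. It remains to show that $u$ is nonzero there.

Suppose $u=(1-3\alpha_*)y$. Applying $1+3\alpha_*$ gives $-8y=4u=0$, so $y\in\{0,u\}$. But then $(1-3\alpha_*)y=-2y=0$, a contradiction. Hence the image of $z$ has order 4. ∎

*Proof of Theorem C.* Let $\Omega$ be the free monoid on $\{1,2,3\}$, viewed as a one-vertex 1-graph. Put
$$\Gamma=\Sigma_1\times\Omega,\qquad c\big((\lambda,x),(\mu,y)\big)=\varepsilon(\mu)^{|x|}.$$
The function $c$ is multiplicative in each variable, so it is a 2-cocycle.

Let $\Gamma'$ be the set $\Sigma_2\times\Omega$, with degree $(d(\lambda),|x|)$ and composition
$$(\lambda,x)(\mu,y)=(\lambda\,\gamma^{|x|}(\mu),\,xy)\qquad(s(\lambda)=r(\mu)).$$
Since $\gamma$ is an automorphism fixing the vertices, $\Gamma'$ is a 3-graph. Both $\Gamma$ and $\Gamma'$ have the stated adjacency matrices.

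(1) We have $C^*(\Gamma)=C^*(\Sigma_1)\otimes\mathcal O_3$. By (5) and the split Künneth sequence, each of its K-groups is $(\mathbb Z/2)^3\oplus\mathbb Z/2$.

(2) In $C^*(\Gamma,c)$ and in $C^*(\Gamma')$, put $s_\lambda=s_{(\lambda,\emptyset)}$ and $t_r=\sum_vs_{(v,r)}$. These elements satisfy the relations of $\mathcal E_{\alpha_1}$ and $\mathcal E_{\alpha_2}$ respectively. Conversely, the elements $s_\lambda t_{x_1}\cdots t_{x_n}$ of those algebras satisfy the Cuntz–Krieger relations for $(\Gamma,c)$ and $\Gamma'$. The resulting homomorphisms are mutually inverse, so
$$C^*(\Gamma,c)\cong\mathcal E_{\alpha_1},\qquad C^*(\Gamma')\cong\mathcal E_{\alpha_2}.$$
Now apply Lemma 5.3.

(3) Both 3-graphs are finite and strongly connected, hence cofinal. Suppose that the shifts of degrees $m$ and $n$ agree on all infinite paths with some fixed range. By strong connectivity, they agree on all infinite paths. The adjacency matrices have constant column sums $5$, $13$ and $3$, so the shift of degree $m$ is exactly $5^{m_1}13^{m_2}3^{m_3}$-to-one. Hence $m=n$.

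So both 3-graphs are aperiodic and their algebras are simple [RS]. Every vertex lies on a loop with an entrance, so the algebras are purely infinite [Si, Proposition 8.8]. They are nuclear and satisfy the UCT [KP, Theorem 5.5].

It remains to prove the dichotomy. The case $k=1$ is immediate, $k=2$ is [FGS, Theorem 4.1], and $v=1$ is the Corollary. For $k\ge3$ and $v\ge2$, take the Cartesian product of our examples with $\mathbb N^{k-3}$, which tensors their algebras with $C(\mathbb T^{k-3})$. Then add $v-2$ one-vertex components with algebra $\mathcal O_2^{\otimes k}$, which has zero K-theory. The $K_0$-group obtained from $\Gamma$ is still killed by 2, while the other two still contain elements of order 4. ∎

**Remark on the HK conjecture.** Matui's HK property asks that $K_0$ and $K_1$ of a groupoid C*-algebra be the even and odd homology of the groupoid. It is known to fail for some ample groupoids [Sc]. For $k$-graph groupoids it was proved in [FKPS] when $k\le2$, and for one vertex when $g=1$.

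By [FKPS, §7], the homology of a $k$-graph groupoid is the Koszul homology of the maps $1-A_i^{t}$, where the $A_i$ are the adjacency matrices. For one vertex with all $d_i\ge2$, it is $(\mathbb Z/g)^{\binom{k-1}{n}}$ in degree $n$. So the Corollary proves the HK property for all these $k$-graphs. For $\Gamma'$ the homology is killed by $1-3=-2$. So by Theorem C, the minimal effective groupoid of $\Gamma'$ does not have the HK property.
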